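\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\covol}{\mathrm{covol}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{On the $\mu$-invariant of $\Z_p$-extensions of non-abelian number fields for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the cyclotomic $\mu$-invariant of a cubic field, or of a quadratic extension of a quadratic field, is at most $1$ for all large $p$. This is a case of a bound valid for every number field. A weaker bound holds for the split prime $\Z_p$-extension of any finite extension of an imaginary quadratic field. Iwasawa's conjecture that the cyclotomic $\mu$-invariant is zero is not proved.
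\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020): 11R23, 11R29, 11R42}}

\noindent{\small\textbf{Key words: $\mu$-invariant, Iwasawa theory, relative units, Heilbronn sums}}

\section{Introduction}

Let $F$ be a number field, $p$ a prime number and $F_\infty/F$ a $\Z_p$-extension. For a finite extension $K$ of $F$ we put $K_\infty:=KF_\infty$, and we write $A_m(K)$ for the $p$-class group of the $m$-th layer $K_m$ of $K_\infty/K$. The object of this paper is
\[ A_\infty(K):=\varprojlim_m A_m(K), \]
a finitely generated torsion module over $\Lambda:=\Z_p[[\Gal(K_\infty/K)]]$. We denote its $\mu$-invariant by $\mu(K)$. Two classical results say that it vanishes.

\begin{theo}\label{known}
\emph{(i) (Ferrero and Washington \cite{FW})} If $F=\Q$ and $K/\Q$ is abelian, then $\mu(K)=0$.

\emph{(ii) (Gillard \cite{Gi} and Schneps \cite{Sc} for $p\geq5$, Oukhaba and Vigui\'e \cite{OV} for all $p$)} Let $F=k$ be imaginary quadratic, let $p\cO_k=\fp\bar\fp$ with $\fp\neq\bar\fp$, and let $k_\infty$ be the $\Z_p$-extension unramified outside $\fp$. If $K/k$ is abelian, then $\mu(K)=0$.
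\end{theo}

Part (ii) is in fact proved for the $\fp$-ramified Iwasawa module, of which $A_\infty(K)$ is a quotient. Iwasawa conjectured that $\mu(K)=0$ for every number field $K$ when $K_\infty/K$ is cyclotomic. As far as we know, there is no non-abelian cubic field for which this is known for all large $p$. Our aim was to prove the conjecture for the abelian extensions of imaginary quadratic fields, and we have fallen short of it. What we obtain is an upper bound. It holds for every number field and, once $p$ is large, it involves neither $p$ nor the discriminant.

Call $F_\infty/F$ \emph{admissible} if every prime which ramifies in it is totally ramified. In that case put
\[ \delta:=\sum_{v\text{ ramified in }F_\infty}[F_v:\Q_p]. \]
For large $p$ the cyclotomic $\Z_p$-extension is admissible, with $\delta=[F:\Q]$.

\begin{theo}\label{main}
Let $K/F$ be an extension of number fields of degree $n\geq2$, not necessarily Galois. There is a constant $p_0$, depending only on $K$, such that the following holds for all primes $p\geq p_0$.

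\emph{(i)} For every admissible $\Z_p$-extension of $F$,
\[ \mu(K)-\mu(F)\leq (n-1)\delta. \]

\emph{(ii)} For the cyclotomic $\Z_p$-extension the inequality is strict:
\[ \mu(K)-\mu(F)\leq [K:\Q]-[F:\Q]-1. \]
\end{theo}

\begin{cor}\label{cor}
\emph{(i)} Let $K^{(0)}\subsetneq K^{(1)}\subsetneq\dots\subsetneq K^{(t)}=K$ be number fields, with $K^{(0)}$ abelian over $\Q$. For all large $p$ the cyclotomic $\mu$-invariant of $K$ is at most
\[ [K:\Q]-[K^{(0)}:\Q]-t. \]
In particular it is at most $1$ if $K$ is a cubic field or a quadratic extension of a quadratic field.

\emph{(ii)} Let $K$ be any finite extension of an imaginary quadratic field $k$, and let $K'/k$ be its largest abelian subextension. For all large $p$ split in $k$, the $\mu$-invariant of $A_\infty(K)$ along the $\Z_p$-extension of $k$ unramified outside $\fp$ is at most $[K:k]-[K':k]$.
\end{cor}

The idea of bounding $\mu$ by the class number of the first layer is Iwasawa's \cite{Iw}. With the usual estimate for a class number it gives $\mu(K)\leq[K:\Q]$ for large $p$, and part (i) of Theorem \ref{main} is a relative form of this argument. The main point is part (ii). When $F=\Q$ and $n=2$, the unit gained there is the difference between $\mu\leq1$ and $\mu=0$. It requires three ingredients.

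1) Few small primes split in the first layer of the cyclotomic tower. This gives a good bound for the residue of its zeta function. The count is of the kind made by Lenstra \cite{Le}.

2) An integer of $K_1$ which is not in $K$ has a conjugate of size $\gg\sqrt p$, so the relative regulator is large. The geometry of numbers has been applied to relative units in such towers by Morisawa and Okazaki \cite{MO}, for Weber's class number problem.

3) If $K/F$ is a CM extension, there are no relative units of infinite order. We then use Heath-Brown's estimate \cite{HB} for Heilbronn's sum.

The closest recent results concern elliptic curves over $\Q$. Chakravarthy \cite{Ch} proved $\mu\leq1$ at all large ordinary primes by an archimedean estimate, and Geng and Zhai \cite{GZ} improved this to $\mu=0$. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} bound an average of the $\mu$-invariants of a newform of weight two. Corollary \ref{cor} for cubic fields is the analogue for class groups of the theorem of Chakravarthy. It remains to be seen whether the theorem of Geng and Zhai has such an analogue.

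\section{Notations and conventions}\label{notation}

For a number field $L$ we write $D_L$, $h_L$, $R_L$ and $w_L$ for the absolute value of its discriminant, its class number, its regulator and the number of its roots of unity. We write $\kappa_L$ for the residue of $\zeta_L$ at $s=1$, so that
\begin{equation}\label{cnf}
h_LR_L=2^{-r_1}(2\pi)^{-r_2}w_L\sqrt{D_L}\,\kappa_L .
\end{equation}
For an algebraic number $x$ we denote by $\|x\|$ the largest absolute value of its conjugates. We put $e(x):=e^{2\pi ix}$.

The extension $K/F$ of degree $n\geq2$ is fixed, and $d:=[F:\Q]$. All implied constants depend on $K$ only. The prime $p$ is always large in terms of $K$; in particular $p>[K:\Q]$ and $p\nmid D_Kh_K$. The $\Z_p$-extension $F_\infty/F$ is admissible. Since $K/F$ is unramified above $p$, the extension $K_\infty/K$ is admissible too, and its ramified primes are those above the ramified primes of $F_\infty/F$. Moreover $K_m=K\otimes_FF_m$.

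In an unramified extension of $\Q_p$, every unit congruent to $1$ modulo $p^2$ is a $p$-th power. A ramified character of order $p$ is wildly ramified, so it has conductor exactly $p^2$. The conductor-discriminant formula now gives
\begin{equation}\label{disc}
D_{F_1}=D_F^{\,p}\,p^{2\delta(p-1)},\qquad D_{K_1}=D_K^{\,p}\,p^{2n\delta(p-1)} .
\end{equation}
Since $\varphi(w_L)\leq[L:\Q]$, both $w_{F_1}$ and $w_{K_1}$ are $p^{O(1)}$. From (\ref{cnf}) and (\ref{disc}) we obtain
\begin{equation}\label{basic}
\frac{h_{K_1}}{h_{F_1}}=p^{(n-1)\delta(p-1)}\;\frac{\kappa_{K_1}}{\kappa_{F_1}}\;\frac{R_{F_1}}{R_{K_1}}\;e^{O(p)} .
\end{equation}

We denote by $\Q_1$ the subfield of degree $p$ of the field of $p^2$-th roots of unity. In the cyclotomic case $F_1=F\Q_1$ and $K_1=K\Q_1$.

\section{Residues of the zeta functions of the first layer}

We begin with the lower bound. It rests on the following known facts.

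(a) If $L\neq\Q$, then $\zeta_L$ has at most one zero, counted with multiplicity, in the interval $[1-(4\log D_L)^{-1},1)$. See \cite[Lemma 3]{St}.

(b) If $L/\Q$ is Galois, a simple real zero of $\zeta_L$ is a zero of $\zeta_M$ for some subfield $M$ of degree at most $2$. See \cite[Theorem 3]{St}.

(c) If $L/L'$ is Galois, then $\zeta_L/\zeta_{L'}$ is entire (Aramata and Brauer).

(d) If $0<s_0<1$ and $\zeta_L(s_0)\leq0$, then, by \cite[Chap.~XVI, \S2]{La},
\[ \kappa_L\geq s_0(1-s_0)\,(2e^{4\pi})^{-[L:\Q]}\,D_L^{(s_0-1)/2}. \]

\begin{pr}\label{lower}
We have $\kappa_{F_1}\geq e^{-O(p)}$.
\end{pr}

\begin{proof}
Let $N$ be the Galois closure of $F$ over $\Q$, and let $N^*$ be the compositum of the conjugates of $F_1$ over $\Q$. As $F_1/F$ is Galois, there are at most $d$ such conjugates, and each generates over $N$ a cyclic extension of degree $1$ or $p$. So $[N^*:N]$ divides $p^d$, and every quadratic subfield of $N^*$ lies in $N$.

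The root discriminant of a compositum is at most the product of the root discriminants. Hence $\log D_{N^*}=p^{O(1)}$ by (\ref{disc}). Also $D_{N^*}\geq D_{F_1}\geq p$. Put
\[ s_0:=1-(4\log D_{N^*})^{-1}, \]
which tends to $1$ as $p$ grows. For large $p$, the zeta functions of the finitely many subfields of $N$ have no zero in $[s_0,1)$. By (a) and (b) the same is true of $\zeta_{N^*}$, and by (c) of $\zeta_{F_1}$. Since $\zeta_{F_1}(s)\to-\infty$ as $s\to1^-$, we have $\zeta_{F_1}(s_0)<0$. We conclude by (d), because $1-s_0\geq p^{-O(1)}$ and $D_{F_1}^{(s_0-1)/2}\geq e^{-1/8}$.
\end{proof}

For the upper bound we put
\[ s_1:=1+\frac1{\log p},\qquad W:=\{a\geq1:\ a^{p-1}\equiv1\bmod p^2\}. \]
The set $W$ is closed under multiplication, and it consists of $p-1$ classes modulo $p^2$. A prime splits completely in $\Q_1$ if it lies in $W$. The other primes different from $p$ are inert.

\begin{lm}\label{wieferich}
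We have
\[ \sum_{\ell\in W,\ \ell\text{ prime}}\ell^{-s_1}\leq\log\log\log p+O(1). \]
\end{lm}

\begin{proof}
For $2\leq x\leq p$ let $P(x)$ be the number of primes $\ell\leq x$ in $W$, and put $j:=\lfloor 2\log p/\log x\rfloor$. The products of $j$ such primes are elements of $W$ not exceeding $p^2$, and there are at least $P(x)^j/j!$ distinct ones. Hence $P(x)\leq jp^{1/j}$. We have $j\leq3\log p$. Since $\lfloor t\rfloor\geq2t/3$ for $t\geq2$, we also have $p^{1/j}\leq x^{3/4}$. Therefore
\begin{equation}\label{count}
P(x)\leq 3x^{3/4}\log p\qquad(2\leq x\leq p).
\end{equation}

The primes $\ell\leq(\log p)^4$ contribute at most $\log\log\log p+O(1)$ to the sum, by the theorem of Mertens. Those with $(\log p)^4<\ell\leq p$ contribute $O(1)$, by (\ref{count}) and partial summation. There are fewer than $p$ elements of $W$ between $p$ and $p^2$, and they contribute at most $1$. The remaining ones contribute at most
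\[ (p-1)\sum_{i\geq1}(ip^2)^{-s_1}\leq\zeta(s_1)/p=O(1). \qedhere \]
\end{proof}

\begin{pr}\label{upper}
We have $\kappa_{K_1}\leq(\log p)^{O(p)}$. In the cyclotomic case
\[ \kappa_{K_1}\leq e^{O(p)}(\log\log p)^{[K:\Q]p}. \]
\end{pr}

\begin{proof}
Let $L$ be a number field and put $B:=2^{-r_2}\pi^{-[L:\Q]/2}\sqrt{D_L}$. Hecke's integral representation \cite[Chap.~XIII]{La} has the form
\[ B^s\Gamma(s/2)^{r_1}\Gamma(s)^{r_2}\zeta_L(s)=\frac{B\pi^{r_1/2}\kappa_L}{s(s-1)}+I(s), \]
where $I(s)$ is positive for real $s$. For $1<s\leq2$ we have $\Gamma(s/2)\leq\sqrt\pi$ and $\Gamma(s)\leq1$, whence
\[ \kappa_L\leq2D_L^{(s-1)/2}\zeta_L(s). \]
We take $L=K_1$ and $s=s_1$. By (\ref{disc}) this gives $\kappa_{K_1}\leq e^{O(p)}\zeta_{K_1}(s_1)$. The first assertion follows, because $\zeta_{K_1}(s_1)\leq\zeta(s_1)^{[K_1:\Q]}$.

In the cyclotomic case we use instead the inequality $\zeta_{K_1}(s_1)\leq\zeta_{\Q_1}(s_1)^{[K:\Q]}$. The Euler product gives
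\[ \log\zeta_{\Q_1}(s_1)=p\sum_{\ell\in W,\ \ell\text{ prime}}\ell^{-s_1}+O(p), \]
and we apply Lemma \ref{wieferich}.
\end{proof}

\section{Small integers and relative units}

Friedman and Skoruppa \cite{FS} proved that there are absolute constants $c_0>0$ and $c_1>1$ such that
\[ R_L/R_{L'}\geq\bigl(c_0c_1^{[L:L']}\bigr)^{[L':\Q]} \]
for every extension of number fields $L/L'$. In our situation this gives
\begin{equation}\label{fs}
R_{K_1}/R_{F_1}\geq e^{-O(p)} .
\end{equation}
In the rest of this section $F_\infty/F$ is cyclotomic, and we improve on (\ref{fs}).

\begin{lm}\label{house}
If $x$ is an integer of $K_1$ which does not lie in $K$, then $\|x\|\gg\sqrt p$.
\end{lm}

\begin{proof}
First let $y$ be an integer of $\Q_1$ which is not rational. Let $\gamma$ generate $\Gal(\Q_1/\Q)$, let $\fP$ be the prime above $p$, and put $z:=\gamma y-y\neq0$. The ramification at $p$ is wild, so $z\in\fP^2$. The different of $\Q_1$ is $\fP^{2p-2}$, so $z^2/p^2$ lies in the inverse different and $\Tr(z^2)\in p^2\Z$. As $\Q_1$ is totally real, this trace is positive. Hence $p\|z\|^2\geq p^2$, and $\|y\|\geq\sqrt p/2$.

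Now let $(\omega_i)$ be a basis of $\cO_K$ over $\Z$, and let $(\omega_i^*)$ be the dual basis for the trace form. The discriminants of $K$ and $\Q_1$ are coprime, so $\cO_{K_1}=\cO_K\otimes\cO_{\Q_1}$. We may therefore write $x=\sum\omega_iy_i$ with $y_i\in\cO_{\Q_1}$. We have $y_i=\Tr_{K_1/\Q_1}(\omega_i^*x)$, so $\|y_i\|\ll\|x\|$. Since $x\notin K$, one of the $y_i$ is not rational, and the lemma follows.
\end{proof}

\begin{pr}\label{reg}
Suppose that $K$ has more archimedean places than $F$. Then
\[ R_{K_1}/R_{F_1}\geq e^{-O(p)}(\log p)^p . \]
\end{pr}

\begin{proof}
For a number field $L$, let $S_L$ be the set of its archimedean places and let $H_L\subset\R^{S_L}$ be the hyperplane on which the coordinates add up to $0$. Let $U_L\subset H_L$ be the lattice of the vectors $([L_v:\R]\log|u|_v)_v$, where $u\in\cO_L^\times$. On a rational subspace of $\R^{S_L}$ we use the Haar measure for which the integral points have covolume $1$. Then $\covol(U_L)=R_L$.

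Let $\Sigma:H_{K_1}\to H_{F_1}$ be the map which adds the coordinates above each place of $F_1$, and let $V$ be its kernel. It sends the integral points onto the integral points. On units it induces the norm, so $\Sigma(U_{K_1})$ has finite index in $U_{F_1}$. Hence $U:=U_{K_1}\cap V$ is a lattice in $V$, and
\begin{equation}\label{relreg}
R_{K_1}=\covol(U)\,\covol\bigl(\Sigma(U_{K_1})\bigr)\geq\covol(U)\,R_{F_1}.
\end{equation}
Archimedean places split completely in $K_1/K$ and in $F_1/F$. So the dimension of $V$ is $r:=p(\#S_K-\#S_F)\geq p$.

Let $\mathcal{B}$ be the set of points of $V$ all of whose coordinates have absolute value at most $\frac14\log p$. It is convex and symmetric. If we omit one coordinate above each place of $F_1$, we identify $V$ with $\R^r$, measures included. Under this identification $\mathcal{B}$ contains the cube of half-side $(\log p)/4n$. Thus
\[ \mathrm{vol}(\tfrac12\mathcal{B})\geq\Bigl(\frac{\log p}{4n}\Bigr)^r . \]
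Some translate of $\frac12\mathcal{B}$ contains at least $\mathrm{vol}(\frac12\mathcal{B})/\covol(U)$ points of $U$. Their differences lie in $\mathcal{B}$, so
\[ \covol(U)\cdot\#(U\cap\mathcal{B})\geq\Bigl(\frac{\log p}{4n}\Bigr)^r . \]

On the other hand, a point of $U\cap\mathcal{B}$ comes from a unit $u$ with $\|u\|\leq p^{1/4}$. By Lemma \ref{house} this unit lies in $K$. Since $U_K$ is a fixed lattice, we get $\#(U\cap\mathcal{B})\ll(\log p)^{[K:\Q]}$. As $r\geq p$ and $\log p\geq4n$, the proposition follows from (\ref{relreg}).
\end{proof}

\section{The $L$-values attached to a CM extension}\label{cm}

Suppose that $K$ and $F$ have the same number of archimedean places. Then every archimedean local degree of $K/F$ equals $n$. So $n=2$, the field $F$ is totally real and $K$ is totally imaginary. In this section we treat that case, for the cyclotomic $\Z_p$-extension.

Write each unit modulo $p^2$ as $\eta(1+pt)$, with $\eta^{p-1}=1$ and $t$ modulo $p$. The Dirichlet characters of order $p$ and conductor $p^2$ are the
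\[ \psi_j\bigl(\eta(1+pt)\bigr):=e(-jt/p),\qquad 1\leq j\leq p-1 . \]
Let $\varepsilon$ be the quadratic character of $K/F$, and write its $L$-function as $\sum a_mm^{-s}$. Then $|a_m|$ is at most the $d$-fold divisor function of $m$. For $\psi=\psi_j$ we put
\[ L(s,\psi):=L\bigl(s,\varepsilon\cdot(\psi\circ\mathrm{N}_{F/\Q})\bigr)=\sum_{m\geq1}a_m\psi(m)m^{-s} . \]
This is an entire function, and $L(1,\psi)\neq0$.

Let $f$ be the conductor of the representation of $\Gal(\overline\Q/\Q)$ induced by $\varepsilon$. This representation is orthogonal of dimension $d$, and $f$ is prime to $p$. The conductor of $L(s,\psi)$ is $fp^{2d}$. By the formula for local constants under an unramified twist \cite[\S3.4]{Ta}, its root number is $\pm\psi(f)(\tau(\psi)/p)^d$. Here $\tau(\psi):=\sum_{a\bmod p^2}\psi(a)e(a/p^2)$, and the sign does not depend on $\psi$. The functional equation therefore reads
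\begin{equation}\label{fe}
L(0,\psi)=\pm\frac{\sqrt f\,p^d}{\pi^d}\,\psi(f)\Bigl(\frac{\tau(\psi)}p\Bigr)^dL(1,\bar\psi).
\end{equation}

\begin{lm}\label{gauss}
Uniformly for $c$ invertible modulo $p^2$, we have
\[ \sum_{j=1}^{p-1}\psi_j(c)\Bigl(\frac{\tau(\psi_j)}p\Bigr)^d\ll p^{11/12}. \]
\end{lm}

\begin{proof}
The root of unity $\eta$ congruent to $j$ modulo $p$ is $j^p$. Hence
\[ \tau(\psi_j)=\sum_\eta e(\eta/p^2)\sum_{t\bmod p}e\bigl((\eta-j)t/p\bigr)=p\,e(j^p/p^2). \]
If $c=\eta(1+pt)$, then $\psi_j(c)=e(-ptj^p/p^2)$. Our sum is thus Heilbronn's sum $\sum_je(aj^p/p^2)$, with $a:=d-pt$. Heath-Brown \cite{HB} proved that it is $O(p^{11/12})$, uniformly for $p\nmid a$.
\end{proof}

\begin{lm}\label{moment}
Uniformly for $c$ invertible modulo $p^2$, we have
\[ \sum_{j=1}^{p-1}\psi_j(c)L(0,\psi_j)\ll p^{d+11/12}(\log p)^d . \]
\end{lm}

\begin{proof}
Put $X:=p^{2d+2}$. We start from the identity
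\[ \sum_{m\geq1}\frac{a_m\bar\psi(m)}me^{-m/X}=\frac1{2\pi i}\int_{\mathrm{Re}\,u=1}L(1+u,\bar\psi)\Gamma(u)X^u\,du \]
and move the line of integration to $\mathrm{Re}\,u=-1/2$. The only residue is $L(1,\bar\psi)$. By convexity $L(\frac12+it,\bar\psi)\ll p^d(1+|t|)^d$, so the new integral is $O(1/p)$.

We insert this expression for $L(1,\bar\psi_j)$ in (\ref{fe}), multiply by $\psi_j(c)$ and sum over $j$. The terms with $p\mid m$ vanish. For the others we apply Lemma \ref{gauss}, with $cfm^{-1}$ in place of $c$. The result is
\[ \ll p^d\Bigl(1+p^{11/12}\sum_{m\geq1}\frac{|a_m|}me^{-m/X}\Bigr), \]
and the last sum is $O((\log X)^d)$.
\end{proof}

\begin{pr}\label{minus}
The integer $h_{K_1}/h_{F_1}$ is not divisible by $p^{d(p-1)}$.
\end{pr}

\begin{proof}
The ramification index of $p$ in $K_1$ is $p$, so $K_1$ contains no primitive $p$-th root of unity. Roots of unity of order prime to $p$ generate extensions unramified at $p$. Hence $w_{K_1}=w_K=:w$, and $p\nmid w$. Put $\beta:=wL(0,\psi_1)$. It is not zero, by (\ref{fe}).

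We use the theorem of Deligne and Ribet \cite{DR}, also due to Cassou-Nogu\`es and to Barsky: the values at $s=0$ of the partial zeta functions of the abelian extension $K_1/F$ lie in $w^{-1}\Z$. The characters $\varepsilon\cdot(\psi_j\circ\mathrm{N}_{F/\Q})$ are faithful characters of $\Gal(K_1/F)$, so no Euler factor is lost when we form $L(s,\psi_j)$ from these partial zeta functions. It follows that $\beta\in\Z[\zeta]$, where $\zeta:=e(1/p)$, and that the conjugates of $\beta$ are the numbers $wL(0,\psi_j)$.

The formula for the relative class number of a CM field shows that
\[ \frac{h_{K_1}/h_{F_1}}{h_K/h_F}=2^a\prod_{j=1}^{p-1}L(0,\psi_j) \]
for some $a\in\Z$. Suppose that $p^{d(p-1)}$ divides $h_{K_1}/h_{F_1}$. Since $p\nmid h_K$, it then divides the norm of $\beta$. The prime $p$ is totally ramified in $\Q(\zeta)$, so $p^d$ divides $\beta$. Write
\[ p^{-d}\beta=\sum_{i\bmod p}b_i\zeta^i,\qquad b_i\in\Z . \]
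Then, for any $i$ and $i'$,
\[ b_i-b_{i'}=p^{-d-1}\Tr_{\Q(\zeta)/\Q}\bigl((\zeta^{-i}-\zeta^{-i'})\beta\bigr). \]
The trace of $\zeta^{-i}\beta$ is $w$ times the sum of Lemma \ref{moment}, with $c=1+pi$. So the integer $b_i-b_{i'}$ is $O(p^{-1/12}(\log p)^d)$, and it vanishes when $p$ is large. All the $b_i$ are then equal and $\beta=0$, a contradiction.
\end{proof}

\section{From class numbers to $A_\infty$}

We return to an arbitrary admissible $\Z_p$-extension, and we put
\[ \mu_{\mathrm{rel}}:=\mu(K)-\mu(F). \]

\begin{lm}\label{descent}
The number $n\,h_{K_1}/h_{F_1}$ is a positive integer divisible by $p^{\mu_{\mathrm{rel}}(p-1)}$.
\end{lm}

\begin{proof}
By class field theory, the cokernel of the norm map from the class group of $K_1$ to that of $F_1$ has order dividing $n$. So the number is an integer.

Let $\iota$ and $\mathrm{N}$ be the extension and norm maps between $A_m(F)$ and $A_m(K)$. Since $K_m=K\otimes_FF_m$, they commute with the action of $\Lambda$ and with the norm maps of the two towers, and $\mathrm{N}\iota=n$. As $p\nmid n$, the operator $\pi:=1-n^{-1}\iota\mathrm{N}$ is an idempotent on each $A_m(K)$, with kernel isomorphic to $A_m(F)$. The module $M:=\pi A_\infty(K)$ therefore has $\mu$-invariant $\mu_{\mathrm{rel}}$, and the order of $\pi A_1(K)$ is the $p$-part of $h_{K_1}/h_{F_1}$.

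Identify $\Lambda$ with $\Z_p[[T]]$ and put $\nu:=((1+T)^p-1)/T$. The extension $K_\infty/K$ is admissible. By \cite[Lemma 13.18]{Wa}, the map $A_\infty(K)\to A_1(K)$ is onto, and its kernel is contained in $\nu A_\infty(K)$. Hence $M/\nu M$ is a quotient of $\pi A_1(K)$. In particular it is finite.

Let $g$ be a characteristic power series of $M$. The structure theorem gives
\[ \frac{\#(M/\nu M)}{\#M[\nu]}=\#\bigl(\Lambda/(\nu,g)\bigr). \]
The ring $\Lambda/(\nu,g)$ maps onto $\Lambda/(\nu,p^{\mu_{\mathrm{rel}}})$, which has order $p^{\mu_{\mathrm{rel}}(p-1)}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From Lemma \ref{descent}, formula (\ref{basic}) and Proposition \ref{lower} we obtain
\begin{equation}\label{final}
p^{(\mu_{\mathrm{rel}}-(n-1)\delta)(p-1)}\leq e^{O(p)}\,\kappa_{K_1}\,\frac{R_{F_1}}{R_{K_1}} .
\end{equation}
By Proposition \ref{upper} and (\ref{fs}), the right side is at most $(\log p)^{O(p)}$. Thus
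\[ \mu_{\mathrm{rel}}-(n-1)\delta\leq O\Bigl(\frac{\log\log p}{\log p}\Bigr). \]
The left side is an integer, and (i) follows.

Now let $F_\infty/F$ be cyclotomic, so that $(n-1)\delta=[K:\Q]-[F:\Q]$. Suppose first that $K$ has more archimedean places than $F$. By Propositions \ref{upper} and \ref{reg}, the right side of (\ref{final}) is at most
\[ \Bigl(\frac{C(\log\log p)^{[K:\Q]}}{\log p}\Bigr)^p, \]
with $C$ depending only on $K$. This is less than $1$ for large $p$, and then $\mu_{\mathrm{rel}}<(n-1)\delta$.

Otherwise we are in the situation of section \ref{cm}, where $(n-1)\delta=d$. Lemma \ref{descent} and Proposition \ref{minus} show that $\mu_{\mathrm{rel}}<d$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), add the inequalities of Theorem \ref{main} (ii) for the extensions $K^{(i)}/K^{(i-1)}$, and use Theorem \ref{known} (i) for $K^{(0)}$. A cubic field gives the bound $3-1-1$, and a quadratic extension of a quadratic field gives $4-2-1$.

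For (ii) we have $\mu(K')=0$ by Theorem \ref{known} (ii), so we may suppose that $K\neq K'$. If $p\nmid h_kD_K$, the extension $K'k_\infty/K'$ is admissible, with $\delta=[K':k]$. Theorem \ref{main} (i), applied with $F=K'$, gives $\mu(K)\leq[K:k]-[K':k]$.
\end{proof}

Inequality (\ref{final}) also shows where the method stops. For a cubic field $K$ and $F=\Q$, it would give $\mu(K)=0$ if $R_{K_1}/R_{\Q_1}$ exceeded $p^{(1+\epsilon)p}$ for some fixed $\epsilon>0$. Proposition \ref{reg} is far from such a bound.

\end{document}
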